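\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\lat}{\operatorname{lat}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\fbl}{\mathrm{FBL}}
\newcommand{\fbw}{\mathrm{FBL}^{w^*}}

\title[Existence of free dual Banach lattices]{The existence of free dual Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46B10, 46M15}
\keywords{Free Banach lattice; dual Banach lattice; predual; almost interval preserving operator.}

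\begin{document}

\begin{abstract}
We show that a Banach space $E$ generates a free object among the duals of Banach lattices if and only if $E$ has no complemented copy of $\ell_1$. This answers a question of Garc\'ia-S\'anchez and Tradacete. The obstruction persists when neither uniqueness of the extensions nor control of their norms is required. In contrast, every Banach space generates a free object among the Banach lattices endowed with a Banach space predual that makes the positive cone weak* closed. Finally, we construct a member of this larger class which is not lattice isomorphic to the dual of any Banach lattice. Thus Talagrand's theorem on lattice preduals fails without separability.
\end{abstract}

\maketitle

\section{Introduction}

This note determines which Banach spaces generate a free dual Banach lattice, and provides a substitute that exists for all of them.\\

The free Banach lattice $\fbl[E]$ over a Banach space $E$ was constructed in \cite{ART}, following \cite{dePW}; see \cite{OTTT} for its general theory. It comes with a linear isometry $\phi_E:E\to\fbl[E]$, and each operator $T$ from $E$ into a Banach lattice equals $\hat T\circ\phi_E$ for exactly one lattice homomorphism $\hat T$, which has the same norm as $T$.\\

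Garc\'ia-S\'anchez and Tradacete \cite{GT} studied the corresponding notion in the category $\mathcal{BL}^*$, consisting of the duals of Banach lattices and the weak*-to-weak* continuous lattice homomorphisms. A \emph{free dual Banach lattice} $\fbl^*[E]$ is an object of $\mathcal{BL}^*$ with a linear isometric embedding of $E$, such that every operator from $E$ into an object of $\mathcal{BL}^*$ extends uniquely to a morphism on $\fbl^*[E]$, with the same norm. Their main result \cite[Theorem 4.6]{GT} is that $\fbl[E]^{**}$, with the canonical embedding of $E$, has this property exactly when $E$ has no complemented copy of $\ell_1$. They left open whether some other lattice has it for the remaining spaces, and derived several properties that such a lattice would have.\\

Our main result (Theorem \ref{thm:main}) closes this question: $\fbl^*[E]$ exists if and only if $E$ has no complemented copy of $\ell_1$. When $E$ has such a copy, two much weaker universal properties already fail. First, there is no set of duals of Banach lattices through which all the operators from $E$ can be extended, even with non-unique extensions of arbitrary norm. Second, no dual of a Banach lattice provides unique extensions for the single target $\Ccal(\Delta)^*$, where $\Delta$ is the Cantor set.\\

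The failure can be repaired by allowing preduals which are not lattices. Call a Banach lattice a \emph{weak* lattice} if it is the dual of a given Banach space and its positive cone is weak* closed. We prove that every Banach space $E$ generates a free weak* lattice $\fbw[E]$ (Theorem \ref{thm:existence}). In particular, $\fbw[E]$ has the extension property required of $\fbl^*[E]$. It coincides with $\fbl[E]^{**}$ exactly when $E$ has no complemented copy of $\ell_1$.\\

This leads to another problem, recorded as open in the introduction of \cite{GT}: if a Banach lattice is a dual Banach space, must it be the dual of a Banach lattice? Talagrand \cite{Talagrand} proved that this is so in the separable case. We show that in general it is not, even up to lattice isomorphism (Theorem \ref{thm:predual}).\\

Section \ref{sec:prelim} collects the basic properties of weak* lattices. Section \ref{sec:obstructions} contains the two obstructions to the existence of $\fbl^*[E]$. In Section \ref{sec:free} we construct $\fbw[E]$ and prove the main theorem. The example without a lattice predual is given in Section \ref{sec:predual}.

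\section{Preliminaries on weak* lattices}\label{sec:prelim}

Scalars are real, and operators are linear and bounded. We write $J_E:E\to E^{**}$ for the canonical embedding, $K_E=J_{\fbl[E]}\circ\phi_E$, and $\lat(A)$ for the vector sublattice generated by $A$. Besides textbook duality theory \cite{FHHMZ}, we use the following results.

\begin{itemize}
\item[(A)] For an operator $U:X\to Z$ between Banach lattices, $U^*$ is a lattice homomorphism if and only if $U$ is \emph{almost interval preserving}, that is, $U$ is positive and $U[0,x]$ is dense in $[0,Ux]$ for all $x\in X_+$ \cite[Theorem 1.4.19]{MN}.
\item[(B)] A Banach lattice is order continuous if and only if its order intervals are weakly compact, if and only if its order bounded disjoint positive sequences are norm null \cite[Theorem 2.4.2]{MN}.
\item[(C)] If $E$ has no complemented copy of $\ell_1$, then $E^*$ has no copy of $c_0$, and so every weakly unconditionally Cauchy series in $E^*$ converges \cite{BP}.
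\item[(D)] If the closed unit ball of a normed space $G$ is compact for a Hausdorff locally convex topology $\tau$, then $G$ is canonically isometric to the dual of the space of linear functionals which are $\tau$-continuous on that ball \cite{Ng}.
\end{itemize}

A topological space has \emph{tightness at most $\kappa$} if each point in the closure of a set $D$ is in the closure of a subset of $D$ of cardinality at most $\kappa$. By Kaplansky's theorem, the weak topology of a Banach space has countable tightness \cite[Chapter 3]{FHHMZ}. A transfinite sequence $(y_\alpha)$ is \emph{free} if, for each $\beta$, the sets $\{y_\alpha:\alpha<\beta\}$ and $\{y_\alpha:\alpha\geq\beta\}$ have disjoint closures. We need Arhangel'skii's theorem \cite{Arh}:

\begin{itemize}
\item[(E)] For an infinite cardinal $\kappa$, a compact Hausdorff space has tightness at most $\kappa$ if and only if it contains no free sequence of length $\kappa^+$.
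\end{itemize}

\begin{defn}
A \emph{weak* lattice} is a Banach lattice $Y$ together with a Banach space $Y_*$ such that $Y=(Y_*)^*$ isometrically and $Y_+$ is weak* closed. A \emph{morphism} between weak* lattices is a weak*-to-weak* continuous lattice homomorphism.
\end{defn}

Duals of Banach lattices are weak* lattices. So are the weak* closed sublattices, the $\ell_\infty$-sums and the $\ell_1$-sums of weak* lattices, with their usual preduals.

We regard $Y_*$ as a subspace of $Y^*$ and denote its set of positive elements by $Y_*^+$. By the bipolar theorem, $y\geq0$ if and only if $u(y)\geq0$ for all $u\in Y_*^+$. Hence $Y_*^+$ separates the points of $Y$ and spans a dense subspace of $Y_*$. Since the cone is weak* closed, we also have
\begin{equation}\label{eq:limit}
|y_\alpha|\leq w_\alpha,\quad y_\alpha\xrightarrow{w^*}y,\quad w_\alpha\xrightarrow{w^*}w\quad\Longrightarrow\quad |y|\leq w.
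\end{equation}
In particular, order intervals are weak* compact. We call $u\in Y_*^+$ \emph{strictly positive} if $u(|y|)>0$ for all $y\neq0$.

\begin{lem}\label{lem:local}
Let $Y$ be a weak* lattice and $u\in Y_*^+$. Put $p_u(y)=u(|y|)$, $N_u=\ker p_u$ and $D_u=\{f\in Y_*: |f(y)|\leq p_u(y)\text{ for all }y\in Y\}$.
\begin{enumerate}
\item $p_u(y)=\sup_{f\in D_u}f(y)$ for every $y\in Y$.
\item $Y/N_u$ is a weak* lattice with a strictly positive element in its predual. The quotient map $q_u$ is a morphism which sends the closed unit ball onto the closed unit ball.
\item If $u$ is strictly positive, then every interval $[-\nu,\nu]$ of $Y$ has countable tightness in the weak* topology.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Let $(y_\alpha)$ be a bounded net with $p_u(y_\alpha)\leq1$ and weak* limit $y$. If $w$ is a weak* cluster point of $(|y_\alpha|)$, then \eqref{eq:limit} gives $p_u(y)\leq u(w)\leq1$. By the Krein--\v Smulian theorem, $\{p_u\leq1\}$ is weak* closed. Its polar in $Y_*$ is $D_u$, so the bipolar theorem applies.

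$(2)$ By $(1)$, the ideal $N_u$ is weak* closed. Thus $Y/N_u$ is a Banach lattice, it is the dual of $(N_u)_\perp$, and $q_u$ is a morphism sending the closed unit ball onto the closed unit ball. Taking moduli, the same holds for the positive parts of the balls. So the positive part of the ball of $Y/N_u$ is weak* compact, and the cone is weak* closed by the Krein--\v Smulian theorem. Finally, $u\in(N_u)_\perp$ is strictly positive on the quotient.

$(3)$ The completion $L$ of $(Y,p_u)$ is an $AL$-space. By $(1)$ and density, the extensions to $L$ of the functionals in $D_u$ form a norming set, so the topology $\sigma(L,D_u)$ is Hausdorff. The interval $[-\nu,\nu]$ of $L$ is weakly compact by (B), so on it $\sigma(L,D_u)$ agrees with the weak topology. On the weak* compact interval $[-\nu,\nu]$ of $Y$ it agrees with the weak* topology. Hence the latter interval is homeomorphic to a subset of $L$ with its weak topology, and Kaplansky's theorem applies.
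\end{proof}

\begin{lem}\label{lem:gauge}
Let $G$ be a vector sublattice of a weak* lattice $Y$. Suppose that $C\subset G\cap B_Y$ is convex and weak* compact, and that it is solid and absorbing in $G$. Then $G$, normed by the Minkowski functional of $C$, is a weak* lattice for which the inclusion $G\to Y$ is a contractive morphism.
\end{lem}

\begin{proof}
The Minkowski functional is a lattice norm with closed unit ball $C$. By (D), $G$ is a dual Banach space whose predual contains the restrictions of the elements of $Y_*$. So the inclusion is weak*-to-weak* continuous. Consequently $G_+=G\cap Y_+$ is weak* closed in $G$.
\end{proof}

\section{Obstructions to the existence of $\fbl^*[E]$}\label{sec:obstructions}

Let $X$ and $Z$ be Banach lattices and let $\iota:E\to Z^*$ be an operator. An \emph{extension along $\iota$} of an operator $T:E\to X^*$ is a morphism $\pi:Z^*\to X^*$ such that $\pi\circ\iota=T$. By (A), $\pi=U^*$ for an almost interval preserving operator $U:X\to Z$.

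Fix a free ultrafilter $\U$ on $\N=\{1,2,\dots\}$. Both obstructions come from the next lemma, which uses the lattice operations of $Z$ to limit the identifications that $U$ can make.

\begin{lem}\label{lem:key}
Let $x,x'\in X_+$ and $\nu,\mu_1,\mu_2,\ldots\in X^*_+$ satisfy
\begin{equation}\label{eq:key}
\nu(x')=0\quad\text{and}\quad\lim_{\U}\mu_n(y)=\nu(y)\ \text{ for all }y\in[0,x].
\end{equation}
Let $U:X\to Z$ be almost interval preserving, and assume that $U^*(rB_{Z^*})$ contains $\nu$ and all the $\mu_n$ for some $r>0$. If $v_n\in[0,x]$ and $v_n'\in[0,x']$ satisfy $\|Uv_n-Uv_n'\|\to0$, then $\lim_\U\mu_n(v_n)=0$.
\end{lem}

\begin{proof}
Choose preimages $\tilde\nu,\tilde\mu_n\in rB_{Z^*}$ of $\nu,\mu_n$ under $U^*$. As $U^*$ is a lattice homomorphism, we may take them positive. Put $z=Ux\wedge Ux'$. Since $Uv_n\leq Ux$ and $Uv_n\leq Ux'+|Uv_n-Uv_n'|$, we have
\[
Uv_n\leq z+|Uv_n-Uv_n'|.
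\]
Given $\varepsilon>0$, choose $y\in[0,x]$ and $y'\in[0,x']$ such that both $Uy$ and $Uy'$ are within $\varepsilon$ of $z$. Then
\begin{align*}
0\leq\lim_\U\mu_n(v_n)&\leq\lim_\U\tilde\mu_n(z)\leq\lim_\U\mu_n(y)+r\varepsilon\\
&=\tilde\nu(Uy)+r\varepsilon\leq\tilde\nu(Uy')+3r\varepsilon=3r\varepsilon,
\end{align*}
because $\tilde\nu(Uy')=\nu(y')=0$.
\end{proof}

In the rest of this section, $E$ contains a complemented copy of $\ell_1$. Let $(a_n)_{n\geq0}$ correspond to the unit vector basis of that copy. For every bounded sequence $\nu,\mu_1,\mu_2,\ldots$ in $X^*$ there is then an operator
\begin{equation}\label{eq:T}
T:E\to X^*,\qquad Ta_0=\nu,\quad Ta_n=\mu_n\quad(n\in\N),
\end{equation}
whose range lies in the closed span of the sequence. If $U^*$ is an extension of $T$ along $\iota$, then $U^*(rB_{Z^*})$ contains the sequence for $r=\sup_n\|\iota a_n\|$.

\begin{prop}\label{prop:large}
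Let $\Lambda$ be an uncountable set and $X=\ell_\infty(\ell_1(\Lambda))$. There is an operator $T:E\to X^*$ with the following property: if $Z$ is a Banach lattice and $T$ has an extension along some $\iota:E\to Z^*$, then $\dens Z\geq|\Lambda|$.
\end{prop}

\begin{proof}
We view $X$ as the space of functions $y:\N\times\Lambda\to\R$ for which $\|y\|=\sup_n\sum_\alpha|y(n,\alpha)|$ is finite, and denote its unit vectors by $e_{n,\alpha}$. The formulas
\[
\mu_n(y)=\sum_{\alpha\in\Lambda}y(n,\alpha),\qquad \nu(y)=\sum_{\alpha\in\Lambda}\lim_\U y(n,\alpha)
\]
define positive functionals of norm one. Let $T$ be as in \eqref{eq:T}. Suppose that $U^*:Z^*\to X^*$ is an extension of $T$ and that $\dens Z<|\Lambda|$.

Consider the points $\xi_\alpha=(Ue_{n,\alpha})_n$, $\alpha\in\Lambda$, of the metrizable space $Z^\N$, which has a base of cardinality less than $|\Lambda|$. Since $\Lambda$ is not a union of fewer than $|\Lambda|$ finite sets, there is $\alpha\in\Lambda$ such that each neighborhood of $\xi_\alpha$ contains $\xi_\beta$ for infinitely many $\beta$. We can therefore choose pairwise distinct $\alpha_n\in\Lambda$ with
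\[
\|Ue_{n,\alpha}-Ue_{n,\alpha_n}\|<1/n.
\]
Let $x$ and $x'$ be the characteristic functions of $\N\times\{\alpha\}$ and of $\{(n,\alpha_n):n\in\N\}$, respectively. Both belong to $X$. Since the $\alpha_n$ are distinct, $\nu(x')=0$. For $y\in[0,x]$ we have $\lim_\U\mu_n(y)=\lim_\U y(n,\alpha)=\nu(y)$. Thus Lemma \ref{lem:key} applies with $v_n=e_{n,\alpha}$ and $v_n'=e_{n,\alpha_n}$. This is a contradiction, as $\mu_n(v_n)=1$ for all $n$.
\end{proof}

If uniqueness is required, one small target is enough. We use the familiar fact that periodic measures of the shift on $\Delta=\{0,1\}^\Z$ can converge to a non-ergodic measure.

\begin{prop}\label{prop:cantor}
There is an operator $T:E\to\Ccal(\Delta)^*$ with the following property: for every Banach lattice $Z$ and every $\iota:E\to Z^*$, either $T$ has no extension along $\iota$, or it has more than one.
\end{prop}

\begin{proof}
Let $\sigma$ be the shift, $(\sigma w)_k=w_{k+1}$, and let $\bar0,\bar1$ be its fixed points. Let $\mu_n$ be the uniform probability measure on the orbit of the periodic sequence in which $n$ zeros alternate with $n$ ones. Evaluating on cylinder sets shows that $\mu_n\to\frac12(\delta_{\bar0}+\delta_{\bar1})$ weak*. Put $\nu=\frac12\delta_{\bar0}$ and take $T$ as in \eqref{eq:T}.

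The map $Sf=f\circ\sigma$ is a lattice automorphism of $\Ccal(\Delta)$, so $S^*$ is a morphism. All the measures above are invariant, so $S^*\circ T=T$. Suppose that $U^*$ is the only extension of $T$ along $\iota$. Since $S^*\circ U^*$ is also an extension, we get $U\circ S=U$.

The functions $x=\chi_{\{w_0=0\}}$ and $x'=\chi_{\{w_0=1\}}$ satisfy \eqref{eq:key}. Let
\[
v_n=\chi_{\{w_0=0,\ w_n=1\}}\leq x,\qquad v_n'=S^{-n}v_n=\chi_{\{w_{-n}=0,\ w_0=1\}}\leq x'.
\]
Then $Uv_n=Uv_n'$, whereas $\mu_n(v_n)=\frac12$ for all $n$. This contradicts Lemma \ref{lem:key}.
\end{proof}

\section{Free weak* lattices}\label{sec:free}

\begin{defn}\label{def:free}
A \emph{free weak* lattice} over a Banach space $E$ is a weak* lattice $\fbw[E]$ with a linear isometry $\iota_E:E\to\fbw[E]$ having the following property. For every weak* lattice $Y$ and every operator $T:E\to Y$ there is a unique morphism $\check T:\fbw[E]\to Y$ with $\check T\circ\iota_E=T$, and $\|\check T\|=\|T\|$.
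\end{defn}

As usual, such a pair is unique up to an isometric isomorphism of weak* lattices. We first extend the positive half of \cite[Theorem 4.6]{GT} to the present targets. The order continuity of $\fbl[E]^*$ used in the proof is known (see \cite[Section 9]{OTTT}). We include a short argument for it, in the spirit of \cite{GJ}.

\begin{prop}\label{prop:positive}
If $E$ has no complemented copy of $\ell_1$, then the pair $(\fbl[E]^{**},K_E)$ is the free weak* lattice over $E$.
\end{prop}

\begin{proof}
Write $W=\fbl[E]$. For $\psi\in W^*_+$, the canonical map from $W$ into the $AL$-space associated with the seminorm $\psi(|\cdot|)$ is a lattice homomorphism of norm $\|\psi\|$. The universal property of $W$ thus gives
\[
\|\psi\|=\sup_{e\in B_E}\psi(|\phi_Ee|).
\]
Let $(\psi_n)$ be a disjoint sequence in $[0,\psi]$. By this formula and the Hahn--Banach theorem, there are $e_n\in B_E$ and $\chi_n\in[-\psi_n,\psi_n]$ with $\chi_n(\phi_Ee_n)\geq\|\psi_n\|/2$. For every $e\in E$,
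\[
\sum_n|\chi_n(\phi_Ee)|\leq\psi(|\phi_Ee|)\leq\|\psi\|\|e\|.
\]
Hence $\sum_n\phi_E^*\chi_n$ is weakly unconditionally Cauchy in $E^*$. By (C) its terms tend to zero, and so $\|\psi_n\|\to0$. By (B), the intervals of $W^*$ are weakly compact.

Now let $T:E\to Y$ be an operator into a weak* lattice. Let $\check T:W^{**}\to Y$ be the adjoint of $\hat T^*|_{Y_*}$. It satisfies $\check T\circ J_W=\hat T$ and $\|\check T\|=\|T\|$. Fix $u\in Y_*^+$ and put $\psi=\hat T^*u\geq0$. Then $u(\check Tw)=w(\psi)$ for all $w\in W^{**}$. As $u$ is arbitrary, $\check T$ is positive. Consider the seminorms
\[
\rho(w)=u(\check T|w|)=\sup_{\chi\in[-\psi,\psi]}w(\chi),\qquad\rho'(w)=u(|\check Tw|)\leq\rho(w).
\]
Since $[-\psi,\psi]$ is weakly compact, both are continuous for the Mackey topology $\tau(W^{**},W^*)$. They agree on the subspace $J_W(W)$, which is weak* dense and hence Mackey dense. So $\rho=\rho'$. As $Y_*^+$ separates points, $\check T|w|=|\check Tw|$, and $\check T$ is a morphism. Any morphism extending $T$ agrees with $\check T$ on $J_W(W)$, and therefore everywhere.
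\end{proof}

For general $E$ we follow the scheme of Freyd's adjoint functor theorem \cite[Chapter V]{MacLane}. It requires a set of objects through which all operators factor, which is precisely what Proposition \ref{prop:large} rules out in $\mathcal{BL}^*$. The next lemma gives the necessary cardinality bound for weak* lattices, in a special case that will suffice.

\begin{lem}\label{lem:small}
For every Banach space $E$ there is an infinite cardinal $\theta\geq\mathfrak c$ with the following property. Let $Y$ be a weak* lattice with a strictly positive element in $Y_*$, and let $T:E\to Y$ be a contraction. Then $T=i\circ S$, where $S:E\to G$ is a contraction into a weak* lattice with $|G|\leq\theta$, and $i:G\to Y$ is a contractive morphism.
\end{lem}

\begin{proof}
Put $\mathfrak m=\max\{|E|,\mathfrak c\}$, $\kappa=2^{2^{\mathfrak m}}$ and $\theta=2^{2^\kappa}$. Note that $\theta^\kappa=\theta$. All topological notions below refer to the weak* topology of $Y$. Recall that in a Hausdorff space $|\overline D|\leq2^{2^{|D|}}$ for every set $D$.

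Let $P$ be the closed convex hull of $\{|Te|:e\in B_E\}$. It is a compact subset of $B_Y\cap Y_+$ with $|P|\leq\kappa$. The set
\[
B=\bigcup_{\nu\in P}[-\nu,\nu]
\]
is convex and solid, $T(B_E)\subset B\subset B_Y$, and $B$ is compact by \eqref{eq:limit}.

We claim that $B$ has tightness at most $\kappa$. Otherwise, by (E), $B$ contains a free sequence of length $\kappa^+$. Since $|P|\leq\kappa$, some interval $[-\nu,\nu]$ contains $\kappa^+$ of its terms. The first $\omega_1$ of these form a free sequence in $[-\nu,\nu]$, contrary to (E) and Lemma \ref{lem:local}(3). This proves the claim. It follows that every $D\subset B$ with $|D|\leq\theta$ satisfies
\begin{equation}\label{eq:card}
|\overline D|\leq\theta^\kappa\cdot2^{2^\kappa}=\theta.
\end{equation}

Define sublattices of the ideal $\bigcup_nnB$ by $G_0=\lat(T(E))$ and
\[
G_\alpha=\lat\Big(\overline{B\cap\textstyle\bigcup_{\beta<\alpha}G_\beta}\Big),\qquad0<\alpha<\kappa^+.
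\]
They increase with $\alpha$, since each $G_\beta$ is spanned by $B\cap G_\beta$. By \eqref{eq:card} and induction, $|G_\alpha|\leq\theta$. So their union $G$ is a sublattice with $|G|\leq\theta$.

The set $C=G\cap B$ is closed. Indeed, a point of $\overline C$ is in the closure of some $D\subset C$ with $|D|\leq\kappa$. Such a set $D$ lies in one $G_\alpha$, and then the point belongs to $G_{\alpha+1}\cap B$. Thus Lemma \ref{lem:gauge} makes $G$ a weak* lattice with unit ball $C$. Since $T(B_E)\subset C$, we can take for $S$ the operator $T$ itself and for $i$ the inclusion.
\end{proof}

\begin{thm}\label{thm:existence}
The free weak* lattice $\fbw[E]$ exists for every Banach space $E$.
\end{thm}

\begin{proof}
Let $\theta$ be given by Lemma \ref{lem:small}. Consider the pairs $(G,S)$, where $G$ is a weak* lattice with $|G|\leq\theta$ and $S:E\to G$ is a contraction. Up to isometric isomorphism of weak* lattices they form a set, say $\{(G_j,S_j):j\in J\}$. Define
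\[
\iota_E:E\to\Big(\bigoplus_{j\in J}G_j\Big)_{\ell_\infty},\qquad\iota_Ee=(S_je)_{j\in J}.
\]
This is an isometry, because all the pairs $(\R,e^*)$ with $e^*\in B_{E^*}$ occur. Let $F$ be the smallest weak* closed sublattice of the sum containing $\iota_E(E)$. We check that $(F,\iota_E)$ satisfies Definition \ref{def:free}.

The set where two morphisms on $F$ coincide is a weak* closed sublattice. So a morphism on $F$ is determined by its values on $\iota_E(E)$, which gives uniqueness.

For existence, by scaling it is enough to extend a contraction $T:E\to Y$ to a contractive morphism. Let $u\in Y_*^+$. By Lemmas \ref{lem:local}(2) and \ref{lem:small}, $q_u\circ T$ factors through one of the $S_j$. Composing with the $j$-th coordinate projection, we obtain a contractive morphism
\[
\pi_u:F\to Y/N_u\quad\text{with}\quad\pi_u\circ\iota_E=q_u\circ T.
\]
If $u\leq v$, then $N_v\subset N_u$ and the natural map $q_{uv}:Y/N_v\to Y/N_u$ is a morphism. Uniqueness gives $q_{uv}\circ\pi_v=\pi_u$. Hence, for $z\in F$, the nonempty weak* compact sets
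\[
\{y\in Y:\|y\|\leq\|z\|,\ q_uy=\pi_uz\},\qquad u\in Y_*^+,
\]
decrease along the directed set $Y_*^+$, and so they have a common point $\check Tz$.

The maps $q_u$ are lattice homomorphisms which jointly separate the points of $Y$, and $q_u\circ\check T=\pi_u$. It follows that $\check T$ is a contractive lattice homomorphism with $\check T\circ\iota_E=T$. Finally, regarding $u\in Y_*^+$ also as an element of the predual of $Y/N_u$, we have $u\circ\check T=u\circ\pi_u\in F_*$. Since $Y_*^+$ spans a dense subspace of $Y_*$, the operator $\check T$ is weak*-to-weak* continuous.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For a Banach space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ has no complemented subspace isomorphic to $\ell_1$.
\item $(\fbl[E]^{**},K_E)$ is the free weak* lattice over $E$.
\item There is a bijective morphism from $\fbw[E]$ onto the dual of a Banach lattice.
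\item The free dual Banach lattice $\fbl^*[E]$ exists.
\item There is a set of Banach lattices $Z_j$ and operators $\iota_j:E\to Z_j^*$ such that every operator from $E$ into the dual of a Banach lattice has an extension along some $\iota_j$.
\item There are a Banach lattice $Z$ and an operator $\iota:E\to Z^*$ such that every operator $E\to\Ccal(\Delta)^*$ has exactly one extension along $\iota$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is Proposition \ref{prop:positive}. Since $\fbl[E]^{**}$ is the dual of a Banach lattice, $(2)$ implies $(3)$ and $(4)$. By definition, $(4)$ implies $(5)$ and $(6)$.

$(3)\Rightarrow(5)$ The inverse of a bijective morphism $\pi:\fbw[E]\to Z^*$ is a morphism. So the single operator $\pi\circ\iota_E$ has the required property.

$(5)\Rightarrow(1)$ If $(1)$ fails, apply Proposition \ref{prop:large} to an uncountable set $\Lambda$ with $|\Lambda|>\sup_j\dens Z_j$.

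$(6)\Rightarrow(1)$ follows from Proposition \ref{prop:cantor}.
\end{proof}

\begin{rem}
The weakenings of $(4)$ given by $(5)$ and $(6)$ cannot be made simultaneously. If the targets are restricted to a set and uniqueness is dropped, then for every $E$ the diagonal map into a suitable $\ell_\infty$-sum of the targets provides extensions.
\end{rem}

\begin{rem}
The morphism $\check K_E:\fbw[E]\to\fbl[E]^{**}$ is always onto. Indeed, $\check K_E\circ\hat\iota_E=J_{\fbl[E]}$, so the image of the unit ball is a weak* compact set containing the ball of $\fbl[E]$ (compare \cite[Lemma 4.7]{GT}). By Theorem \ref{thm:main}, $\check K_E$ is injective exactly when $E$ has no complemented copy of $\ell_1$.
\end{rem}

\section{A dual space without a lattice predual}\label{sec:predual}

Condition $(3)$ of Theorem \ref{thm:main} concerns one particular weak* topology. We now construct a weak* lattice for which no change of predual and no equivalent lattice norm produces the dual of a Banach lattice. Its weak* topology is a vector-valued variant of the classical examples of Bishop and de Leeuw \cite{BdL}.

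For $n\in\N$, let $H_n$ be the lattice of $n\times n$ matrices, ordered entrywise, where $\|w\|$ is the sum of the $n$ largest among the numbers $|w_{ik}|$. Define $j:\ell_\infty^n\to H_n$ and $Q:H_n\to\ell_\infty^n$ by
\[
(jv)_{ik}=\frac{v_i}{n},\qquad(Qw)_i=\sum_{k=1}^nw_{ik}.
\]
Then $j$ is an isometric lattice embedding, $Q$ is a positive contraction, and $Qj$ is the identity. Thus $R=\mathrm{id}-jQ$ is a projection onto $\ker Q$.

Let $I=[0,1]$. For a finite dimensional space $V$, let $\Mcal(I,V)=\Ccal(I,V^*)^*$ be the space of $V$-valued Borel measures with the variation norm. We write $\Mcal_c(I,V)$ for the continuous (atomless) measures and identify $\ell_1(I,V)$ with the discrete ones. Consider the closed sublattice
\[
Y_n=\ell_1(I,H_n)\oplus_1j\,\Mcal_c(I,\ell_\infty^n)
\]
of $\Mcal(I,H_n)$. It consists of those $\mu$ for which $R\mu$ is discrete. Finally, put $Y=(\bigoplus_nY_n)_{\ell_1}$.

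\begin{lem}\label{lem:dual}
Each $Y_n$ is a weak* lattice for a suitable predual, and hence so is $Y$.
\end{lem}

\begin{proof}
The map $\mu\mapsto(Q\mu,R\mu)$ is a linear isomorphism from $Y_n$ onto
\[
\Mcal(I,\ell_\infty^n)\oplus\ell_1(I,\ker Q)=\big(\Ccal(I,\ell_1^n)\oplus c_0(I,(\ker Q)^*)\big)^*.
\]
We use it to transfer the weak* topology to $Y_n$. It suffices to prove that $B_{Y_n}$ and its positive part are closed in this topology. Then the norm of $Y_n$ is a dual norm, and the cone is weak* closed by the Krein--\v Smulian theorem.

Let $(\mu_\alpha)\subset B_{Y_n}$ converge to $\mu$, and fix a finite set $A\subset I$. After passing to a subnet, $\mu_\alpha|_A$ converges in norm to some $\sigma\in\ell_1(A,H_n)$, and $Q\mu_\alpha|_{I\setminus A}$ converges weak* to some $\tau\in\Mcal(I,\ell_\infty^n)$. The measure $\mu_A=\sigma+j\tau$ belongs to $Y_n$, and
\[
\|\mu_A\|\leq\|\sigma\|+\|\tau\|\leq\liminf_\alpha\big(\|\mu_\alpha|_A\|+\|\mu_\alpha|_{I\setminus A}\|\big)\leq1.
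\]
Moreover, $\mu_A$ is positive if all the $\mu_\alpha$ are. We have $Q\mu_A=Q\sigma+\tau=Q\mu$ and $R\mu_A=R\sigma=(R\mu)|_A$. Therefore $\mu-\mu_A=(R\mu)|_{I\setminus A}$. Since $R\mu$ is discrete, $\mu_A\to\mu$ in norm as $A$ increases. So $\|\mu\|\leq1$, and $\mu\geq0$ if all the $\mu_\alpha$ are positive.
\end{proof}

Although $Y$ contains every $\ell_\infty^n$ as a sublattice, its atoms obey a lower estimate.

\begin{lem}\label{lem:atoms}
If each of $a_1,\dots,a_m\in Y_+$ is an atom or zero, then
\[
\sum_{r=1}^m\|a_r\|\leq\sqrt m\,\Big\|\sum_{r=1}^ma_r\Big\|.
\]
\end{lem}

\begin{proof}
The bands $j\,\Mcal_c(I,\ell_\infty^n)$ contain no atoms. So the atoms of $Y$ are the multiples of the matrix units in the copies of $H_n$ that make up the spaces $\ell_1(I,H_n)$. The norm is additive over different copies, so we may assume that all the $a_r$ lie in one copy of $H_n$ and that $w=\sum_ra_r\neq0$. The number $s$ of nonzero entries of $w$ satisfies $s\leq\min\{m,n^2\}$, whence $\min\{n,s\}\geq\sqrt s$. Therefore
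\[
\|w\|\geq\frac{\min\{n,s\}}{s}\sum_{i,k}w_{ik}\geq\frac1{\sqrt m}\sum_{r=1}^m\|a_r\|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:predual}
The Banach lattice $Y$ is isometrically a dual Banach space, with weak* closed positive cone, but it is not lattice isomorphic to the dual of any Banach lattice.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lem:dual}. Suppose that $Y=X^*$ as vector lattices for some Banach lattice $X$, with
\[
\|y\|\leq\|y\|_{X^*}\leq C\|y\|\qquad(y\in Y).
\]
Fix $n$ and let $\lambda$ be Lebesgue measure on $I$. The map $V:L_1(I,\ell_\infty^n)\to Y$, $Vg=j(g\lambda)$, is an isometric lattice embedding onto an ideal, so it is interval preserving. By (A),
\[
(h_1,\dots,h_n)=V^*\circ J_X:X\to L_\infty(I,\ell_1^n)
\]
is a lattice homomorphism, and its norm is at most $C$.

Identify $L_\infty(I)$ with a space $\Ccal(\Omega)$. For $\omega\in\Omega$, the functionals $a_i^\omega(x)=(h_ix)(\omega)$ are lattice homomorphisms on $X$. Hence each of them is zero or a positive atom of $X^*=Y$ \cite[Proposition II.4.4]{Schaefer}. Moreover, $\|\sum_ia_i^\omega\|_{X^*}\leq C$. By Lemma \ref{lem:atoms},
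\begin{equation}\label{eq:upper}
\sum_{i=1}^n\|a_i^\omega\|_{X^*}\leq C\sqrt n\,\Big\|\sum_{i=1}^na_i^\omega\Big\|\leq C^2\sqrt n\qquad(\omega\in\Omega).
\end{equation}

On the other hand, let $g_i$ be the constant function whose value is the $i$-th unit vector of $\ell_\infty^n$. Then $\|Vg_i\|_{X^*}\geq1$, so there is $x_i\in B_X$ with
\[
\int_Ih_ix_i\,d\lambda=(Vg_i)(x_i)\geq\frac12.
\]
The function $\sum_ih_ix_i$ has integral at least $n/2$, so $\sum_ia_i^\omega(x_i)\geq n/2$ for some $\omega\in\Omega$. Together with \eqref{eq:upper}, this gives $\sqrt n\leq2C^2$ for every $n$, which is impossible.
\end{proof}

\begin{rem}
The space $Y$ is non-separable, in agreement with \cite{Talagrand}. Theorem \ref{thm:predual} refers to the given order of $Y$; it makes no claim about linear isomorphisms that disregard the order.
\end{rem}

\end{document}
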